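\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tW}{\tilde{\mathcal{W}}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cl}{\mathrm{Cl}}
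\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\ZZ}{\mathrm{Z}}

\begin{document}

\title[On primitive ideals of Lie superalgebras]{On primitive ideals of Lie superalgebras and the Dixmier map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional Lie superalgebra over an algebraically closed field of characteristic zero. We construct a canonical bijection between the primitive ideals of $U(\g_\ev)$ and the graded primitive ideals of $U(\g)$ whenever $[\g_\od,\g_\od]$ is solvable, the even part being otherwise arbitrary. For every solvable $\g$ we establish the orbit method: twisted induction from polarizations gives a bijection from the coadjoint orbits in $\g_\ev^*$ onto the graded primitive ideals of $U(\g)$. The main tool is an analog of the extended W-superalgebra, attached to an arbitrary ideal of $\g$.
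\end{abstract}
\maketitle

\section{Introduction}

\let\thefootnote\relax\footnotetext{Keywords: Lie superalgebras, primitive ideals, Dixmier map, W-superalgebras}
\let\thefootnote\relax\footnotetext{MSC: 17B35 17B08 17B30 16D60}

The orbit method describes the primitive ideals in the enveloping algebra of a solvable Lie algebra by coadjoint orbits. The map from orbits to ideals was constructed by Dixmier, and it is bijective by the work of Conze, Duflo and Rentschler; see \cite[Chapter 6]{Di}. Mathieu \cite{Ma} proved that it is a homeomorphism. For an arbitrary algebraic Lie algebra, Duflo \cite{Du} reduced the classification of primitive ideals to the reductive case.

Let $\g=\g_\ev\oplus\g_\od$ be a finite dimensional Lie superalgebra over an algebraically closed field $\K$ of characteristic zero. Let $\U$ and $\U_0$ be the enveloping algebras of $\g$ and $\g_\ev$. We write $\gr.\Spec(\U)$ for the set of graded prime ideals of $\U$, and $\gr.\Prim(\U)$ for the set of annihilators of simple supermodules. Two problems arise at once. Does the orbit method hold for solvable Lie superalgebras? More generally, for which $\g$ can $\gr.\Prim(\U)$ be parametrized by $\Prim(\U_0)$?

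Bell and Musson \cite{BM} described the primitive factors of $\U$ for nilpotent $\g$ in terms of Weyl and Clifford algebras. Letzter \cite{Le92} studied the solvable case by ring theoretic methods and obtained a bijection between $\gr.\Prim(\U)$ and $\Prim(\U_0)$ for completely solvable $\g$. Sergeev \cite{Se} classified the finite dimensional simple modules of solvable Lie superalgebras, building on Kac \cite{Ka}. Herscovich \cite{He} constructed the Dixmier map by means of polarizations, and proved its bijectivity, for nilpotent $\g$. For classical simple $\g$, Musson \cite{Mu92} proved the analog of Duflo's theorem on highest weight modules, and Letzter \cite{Le96} found a bijection with $\Prim(\U_0)$ in type I.

To our knowledge, the orbit method has remained open for general solvable Lie superalgebras, and no general result of Letzter's kind is known when $\g_\ev$ has both a Levi factor and a large radical. There are two obstacles. First, a solvable Lie superalgebra need not have a full flag of ideals; a Borel subalgebra of $\mf q(n)$, $n\geq 2$, is an example. Second, a Levi factor of $\g_\ev$ acts nontrivially on the spinor modules that occur, so one primitive ideal of $\U$ lies over several quite different primitive ideals of $\U_0$. In this paper we solve the first problem in full, and we construct the parametrization whenever $[\g_\od,\g_\od]$ is solvable.

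\subsection{Primitive ideals of $\U$ and of $\U_0$}

Define $\g_\ev$-submodules of $\g_\od$ by
$$\g_\od^{[0]}=\g_\od,\qquad \g_\od^{[j+1]}=[[\g_\od^{[j]},\g_\od^{[j]}],\g_\od^{[j]}].$$
They decrease, and $\g^{[j]}=\g_\ev\oplus\g_\od^{[j]}$ is a subalgebra of $\g$. Put $\g^{[\infty]}=\bigcap_j\g^{[j]}$. Our first main result is the following.

\begin{theorem}\label{thmA}
For every finite dimensional Lie superalgebra $\g$ there is a canonical bijection
$$\Phi:\gr.\Spec(U(\g^{[\infty]}))\longrightarrow\gr.\Spec(\U),$$
which restricts to a bijection between the graded primitive ideals. If $[\g_\od,\g_\od]$ is solvable, then $\g^{[\infty]}=\g_\ev$, so that $\Phi$ gives bijections
$$\Spec(\U_0)\longrightarrow\gr.\Spec(\U),\qquad \Prim(\U_0)\longrightarrow\gr.\Prim(\U).$$
\end{theorem}

Canonical means that the construction involves no choices. In particular $\Phi$ commutes with the automorphisms of $\g$. Besides all solvable Lie superalgebras, the second assertion covers the Poincar\'e superalgebras and the non-negative part $W(n)_{\geq0}$ of the Cartan type superalgebra $W(n)$. For such $\g$ the classification of graded primitive ideals becomes a problem about Lie algebras, to which \cite{Du} applies when $\g_\ev$ is algebraic.

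The idea of the proof comes from Shu and Xiao \cite{SX} and Xiao \cite{Xi}, who consider a basic Lie superalgebra with an even nilpotent element. In place of the finite W-superalgebra they work with an extended algebra $\tW$. It contains the W-algebra $\W_0$ of the even part, it has a Clifford algebra as a tensor factor, and its ideals are related to those of $\U$ by Losev's maps $\bullet^\dag$ and $\bullet_\dag$ from \cite{Lo}. Xiao used this to prove a super version of Premet's conjecture.

For general $\g$ there are no Slodowy slices. We replace the nilpotent element by an ideal $\mf k\subset\g$ together with a $\g_\ev$-stable graded prime ideal $\PP$ of $U(\mf k)$, and we define $\tW$ by Hamiltonian reduction along $\mf k$. Theorem \ref{thmR} identifies the graded primes of $\U$ over $\PP$ with the $\g_\ev$-stable graded primes of $\tW$. For a suitable $\mf k$, the algebra $\tW$ is, modulo a nilpotent ideal, the tensor product of a Clifford algebra and the corresponding algebra $\W_0$ of a smaller superalgebra. Iterating gives Theorem \ref{thmA}.

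\subsection{The Dixmier map for solvable Lie superalgebras}\label{sec1.2}

Let $\g$ be solvable. Extend $\chi\in\g_\ev^*$ by zero on $\g_\od$ and put $B_\chi(x,y)=\chi([x,y])$. A \emph{polarization} at $\chi$ is a subalgebra $\mf q$ that is maximal among the graded $B_\chi$-isotropic subspaces of $\g$. For a subalgebra $\mf q$ let $\theta_{\g/\mf q}$ be the character $y\mapsto\frac12\mathrm{str}_{\g/\mf q}(\ad\, y)$ of $\mf q$. For a polarization $\mf q$ put
$$M_\g(\chi,\mf q)=\U\otimes_{U(\mf q)}\K_{\chi+\theta_{\g/\mf q}}.$$
Let $\mathcal G$ be the algebraic adjoint group of $\g_\ev$, that is, the smallest algebraic subgroup of $GL(\g_\ev)$ whose Lie algebra contains $\ad(\g_\ev)$.

\begin{theorem}\label{thmB}
Let $\g$ be a finite dimensional solvable Lie superalgebra.
\begin{itemize}
\item[(1)] Every $\chi\in\g_\ev^*$ has a polarization $\mf q$ such that $M_\g(\chi,\mf q)$ is a simple supermodule.
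\item[(2)] The ideal $I(\chi)=\Ann\, M_\g(\chi,\mf q)$ is the same for all polarizations $\mf q$ at $\chi$.
\item[(3)] The map $\chi\mapsto I(\chi)$ induces a bijection $\g_\ev^*/\mathcal G\rightarrow\gr.\Prim(\U)$.
\end{itemize}
\end{theorem}

The primitive ideals of the underlying ungraded algebra are then the minimal primes over the ideals $I(\chi)$, and there are one or two for each orbit; see Lemma \ref{basic}(1). We do not decide between these two cases. Unlike for Lie algebras, the bijection in (3) need not be continuous; see Remark \ref{noncont}.

The paper is organized as follows.
\begin{itemize}
\item[(1)] In \S\ref{sec2} we prove the reduction theorem for an arbitrary ideal of an arbitrary $\g$.
\item[(2)] In \S\ref{sec3} we split off the Clifford algebra and prove Theorem \ref{thmA}.
\item[(3)] In \S\ref{sec4} we study polarizations and prove Theorem \ref{thmB}.
\end{itemize}

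Finally, we indicate the other ideas that we borrow. For Lie algebras, a reduction of the kind proved in \S\ref{sec2} is due to Passman \cite{Pa}, and the degree lowering argument behind it goes back to Blattner \cite{Bl} and Kharchenko \cite{Kh}. The new difficulty is that $\PP$ need not be stable under $\g_\od$; it is overcome in Proposition \ref{key}. The substitution that splits off the Clifford algebra is familiar from the non-commutative Weil algebra \cite{AM}. The induction in \S\ref{sec4.1} follows the classical pattern of \cite[Chapter 6]{Di}.

\section{A reduction theorem for graded prime ideals}\label{sec2}

Ideals, subspaces, modules and bimodules are $\mathbb Z_2$-graded unless we say otherwise. We write $|x|$ for the parity of a homogeneous element, $\sigma$ for the automorphism $x\mapsto(-1)^{|x|}x$, and $[\,,\,]$ for the supercommutator. The parity shift of a bimodule is obtained by reversing the parity and twisting the right action by $\sigma$. The following facts are well known.

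\begin{lemma}\label{basic}
Let $A$ be a noetherian superalgebra over $\K$.
\begin{itemize}
\item[(1)] The graded primes of $A$ are the ideals $P\cap\sigma(P)$, where $P$ is an ungraded prime ideal. Such an ideal is graded primitive if and only if $P$ is primitive.
\item[(2)] A proper ideal $I$ contains a product of the graded primes minimal over it. These are finite in number, and they are preserved by every even derivation that preserves $I$. We denote their intersection by $\sqrt I$.
\item[(3)] Let $A$ be graded prime. Its Goldie quotient ring $\Frac(A)$ is artinian and graded simple, and the even part $\ZZ(A)$ of the center of $\Frac(A)$ is a field. Every nonzero ideal $J$ of $A$ contains a regular element, and every even bimodule map $J\to A$ is multiplication by an element of $\ZZ(A)$.
\item[(4)] A graded prime $\J$ of $\U$ is graded primitive if and only if $\ZZ(\U/\J)=\K$.
\end{itemize}
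\end{lemma}

For (1) see \cite{CM} and \cite[\S7.6]{Mu12}. Parts (2) and (3) follow from (1), \cite[3.3.3]{Di} and Goldie's theorem. Letzter \cite{Le89} proved that an ungraded prime $P$ of $\U$ is primitive if and only if the center of $\Frac(\U/P)$ is $\K$. This center has degree at most two over $\ZZ(\U/(P\cap\sigma(P)))$, which gives (4).

\subsection{The extended W-superalgebra}

Let $\g$ be arbitrary and fix an ideal $\mf k\subset\g$. Put
$$\T=U(\mf k),\qquad \mf l=\g/\mf k,\qquad n=\dim\mf l_\od .$$
An ideal is called \emph{stable} if it is preserved by the action of $\g_\ev$. Fix a stable graded prime $\PP$ of $\T$, and put $F=\Frac(\T/\PP)$ and $C=\ZZ(\T/\PP)$. The Lie algebra $\g_\ev$ acts on $F$ and $C$ by derivations.

For a $(\T,F)$-bimodule $Y$, let $Y^{\mf k}$ be the span of the homogeneous $y$ such that $ty=y\,\sigma^{|y|}(t)$ for all $t\in\T$. We call its elements \emph{invariants}.

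\begin{lemma}\label{isotypic}
Let $N$ be a superspace over $C$. Make $F\otimes_CN$ a $(\T,F)$-bimodule by $t(f\otimes v)f'=tf\sigma^{|v|}(f')\otimes v$. Then $(F\otimes_CN)^{\mf k}=1\otimes N$, and every nonzero sub-bimodule contains a nonzero invariant.
\end{lemma}

\begin{proof}
A nonzero sub-bimodule $X\subset F$ is a right ideal, and comparing lengths gives $cX=X$ for every regular $c\in\T/\PP$. Hence $X$ is an ideal, and $X=F$. An invariant of $F$ supercommutes with $F$. If it is odd, it has square zero and generates a nilpotent ideal, so it vanishes. Thus $F$ is a simple bimodule and $F^{\mf k}=C$. The lemma follows, since $F\otimes_CN$ is a direct sum of copies of $F$ and its parity shift.
\end{proof}

Consider the $(\U,F)$-bimodule $\tQ$ and its space of invariants:
$$\tQ=\U\otimes_\T F,\qquad \tW=\tW(\g,\mf k,\PP)=\tQ^{\mf k}.$$
If $Y$ is a $(\U,F)$-bimodule and $y\in Y^{\mf k}$ is homogeneous, then
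\begin{equation}\label{product}
(u\otimes f)\cdot y=u\,y\,\sigma^{|y|}(f)
\end{equation}
is a well defined map $\tQ\to Y$, and it sends invariants to invariants. Thus $\tW$ is a superalgebra containing $C=1\otimes C$ in its center, $\tQ$ is a $(\U,\tW)$-bimodule, and $Y^{\mf k}$ is a left $\tW$-module. Conversely, for a left $\tW$-module $N$, the space $\tQ\otimes_{\tW}N$ is a $(\U,F)$-bimodule with $(b\otimes v)f=b\,\sigma^{|v|}(f)\otimes v$. The Lie algebra $\g_\ev$ acts diagonally on $\tQ$. This action preserves $\tW$ and is by derivations of the product \eqref{product}.

Let $\tQ_{\leq d}$ be the span of the elements $x_1\cdots x_j\otimes f$ with $x_i\in\g$ and $j\leq d$. By the PBW theorem $\gr\,\tQ=S(\mf l)\otimes F$. By Lemma \ref{isotypic} the symbols of elements of $\tW$ lie in $S(\mf l)\otimes C$. The product $\tQ\times\tW\to\tQ$ is filtered, and it induces the product of the superalgebra $S(\mf l)\otimes F$. Put
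$$\mf L=\tW\cap\tQ_{\leq1},\qquad L=\mf L/C\subset\mf l\otimes C.$$
A homogeneous element of $\mf L$ has the form $w=\sum_ix_i\otimes c_i+1\otimes f$, where $c_i\in C$, and where $x_i\in\g$ and $f\in F$ have the parity of $w$. For two such elements, \eqref{product} gives
\begin{equation}\label{bracket}
[w,w']\equiv\sum_{i,j}[x_i,x_j']\otimes c_ic_j'\pmod{1\otimes F}.
\end{equation}
So $\mf L$ is a Lie superalgebra over $C$. It is a central extension of the subalgebra $L$ of $\mf l\otimes C$. We write $U_C'(\mf L)$ for the quotient of $U_C(\mf L)$ in which $1\in C\subset\mf L$ is identified with the unit.

The next statement plays the part of Skryabin's equivalence.

\begin{prop}\label{skryabin}
\begin{itemize}
\item[(1)] We have $\tW=U_C'(\mf L)$. In particular $\tW$ is noetherian. The right $\tW$-module $\tQ$ is free.
\item[(2)] Let $N$ be a $\tW$-module and $Y=\tQ\otimes_{\tW}N$. Then $Y^{\mf k}=1\otimes N$, and every sub-bimodule of $Y$ equals $\tQ\otimes_{\tW}N'$ for a unique submodule $N'\subset N$.
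\end{itemize}
\end{prop}

\begin{proof}
Let $\W'\subset\tW$ be the subalgebra generated by $\mf L$. The PBW monomials of $U'_C(\mf L)$ have linearly independent symbols, so $\W'=U_C'(\mf L)$ and $\gr\,\W'=S_C(L)$. Choose homogeneous $z_1,\dots,z_m\in\g$ whose images form a $C$-basis of $(\mf l\otimes C)/L$. Let $z^\alpha$ run over the ordered monomials in the $z_i$ in which the odd $z_i$ occur at most once. Comparing symbols, we find
\begin{equation}\label{free}
\tQ=\bigoplus_\alpha(z^\alpha\otimes F)\otimes_C\W'.
\end{equation}
Thus $\tQ$ is free over $\W'$. It suffices to prove (2) for $\W'$-modules, because the case $N=\W'$ then gives $\tW=\W'$.

By \eqref{free} we have $Y=\bigoplus_\alpha z^\alpha Y_0$ with $Y_0=F\otimes_CN$. Put $Y_d=\sum_{|\alpha|\leq d}z^\alpha Y_0$. Since $[\mf k,z_i]\subset\mf k$, each $Y_d$ is a $(\T,F)$-sub-bimodule, and $Y_d/Y_{d-1}$ has the form considered in Lemma \ref{isotypic}.

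Suppose that $y\in Y_d\setminus Y_{d-1}$ is a homogeneous invariant and $d\geq1$. By Lemma \ref{isotypic},
$$y=\sum_{|\alpha|=d}z^\alpha v_\alpha+\sum_{|\beta|<d}z^\beta y_\beta,\qquad v_\alpha\in N,\quad y_\beta\in Y_0 .$$
Fix $\beta$ with $|\beta|=d-1$. For homogeneous $t\in\T$, the coefficient of $z^\beta$ in $[t,y]=0$ is, up to the sign $(-1)^{|t||z^\beta|}$,
$$\sum_i n_{i}\,[t,z_i]\,v_{\beta+\epsilon_i}+[t,y_\beta].$$
Here $\epsilon_i$ is the $i$-th unit vector, $i$ runs over the indices for which $z^{\beta+\epsilon_i}$ is one of our monomials, and $n_i=\pm(\beta_i+1)$ does not depend on $t$. Therefore $\sum_in_iz_iv_{\beta+\epsilon_i}+y_\beta$ is an invariant of $Y_1$. Now $Y_1=Q'\otimes_CN$, where $Q'=(1\otimes F)\oplus\bigoplus_i(z_i\otimes F)$. The invariants of $Q'$ are $\mf L\cap Q'$, and this is $C$ by the choice of the $z_i$. Hence $Y_1^{\mf k}=1\otimes N$, and all $v_{\beta+\epsilon_i}$ vanish. As $\beta$ was arbitrary, $y\in Y_{d-1}$, a contradiction. This proves $Y^{\mf k}=Y_0^{\mf k}=1\otimes N$.

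Let $X\subset Y$ be a sub-bimodule and $N'=X^{\mf k}$. Replacing $N$ by $N/N'$, we may assume that $X\cap(1\otimes N)=0$, and we must show that $X=0$. If not, let $d$ be minimal with $X\cap Y_d\neq0$. Then $X\cap Y_d$ embeds in $Y_d/Y_{d-1}$, so it contains a nonzero invariant by Lemma \ref{isotypic}. This is a contradiction.
\end{proof}

\subsection{Maps $\bullet^\dag$ and $\bullet_\dag$}

For an ideal $\J\subset\U$ and an ideal $\I\subset\tW$ put
$$\J_\dag=\J\tQ\cap\tW,\qquad \I^\dag=\Ann_\U(\tQ/\tQ\I).$$
The sub-bimodule $\J\tQ$ is preserved by $\g_\ev$ and by the right action of $\tW$. So $\J_\dag$ is a stable ideal, and $\J\tQ=\tQ\J_\dag$ by Proposition \ref{skryabin}. Consequently
\begin{equation}\label{action}
\J(\tQ\otimes_{\tW}N)=\tQ\otimes_{\tW}\J_\dag N
\end{equation}
for every $\tW$-module $N$. It follows that
\begin{equation}\label{galois}
\J\subset\I^\dag\iff\J_\dag\subset\I,\qquad(\J_1\J_2)_\dag=(\J_1)_\dag(\J_2)_\dag .
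\end{equation}
We can now state the reduction theorem. It is proved in \S\ref{sec2.4}.

\begin{theorem}\label{thmR}
Let $\mf k$ be an ideal of a finite dimensional Lie superalgebra $\g$.
\begin{itemize}
\item[(1)] For every graded prime $\J$ of $\U$, the ideal $\sqrt{\J\cap\T}$ is a stable graded prime of $\T$. We say that $\J$ lies over it.
\item[(2)] Let $\PP$ be a stable graded prime of $\T$. Then $\I\mapsto\I^\dag$ is a bijection from the stable graded primes of $\tW(\g,\mf k,\PP)$ onto the graded primes of $\U$ lying over $\PP$. Its inverse is $\J\mapsto\sqrt{\J_\dag}$.
\item[(3)] In the situation of $(2)$, the ideal $\I^\dag$ is graded primitive if and only if $\ZZ(\tW/\I)^{\g_\ev}=\K$.
\end{itemize}
\end{theorem}

\subsection{Properties of $\bullet^\dag$ and $\bullet_\dag$}

Put $\R=U(\g_\ev+\mf k)$. Choose $x_1,\dots,x_n\in\g_\od$ lifting a basis of $\mf l_\od$, and for $S\subset\{1,\dots,n\}$ let $x_S$ be the ordered product of the $x_i$, $i\in S$. Then $\U=\bigoplus_Sx_S\R$, and
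\begin{equation}\label{triangular}
t\,x_S\in x_S\,\sigma^{|S|}(t)+\sum_{S'\subsetneq S}x_{S'}\T\qquad(t\in\T).
\end{equation}
For a stable ideal $I$ of $\T$ put $I^\circ=\Ann_\U(\U/\U I)$. We have $I\R=\R I$. So by \eqref{triangular}, multiplication by $I$ lowers the number of factors $x_i$ modulo $\U I$. Hence
\begin{equation}\label{circ}
I^{n+1}\subset I^\circ\subset\U I .
\end{equation}

\begin{lemma}\label{over}
Let $\J$ be a graded prime of $\U$. Then $\sqrt{\J\cap\T}$ is a stable graded prime, and its $(n+1)$-st power lies in $\J$. If it equals $\PP$, then $(\J_\dag)^\dag=\J$.
\end{lemma}

\begin{proof}
Choose minimal graded primes $\PP_1,\dots,\PP_r$ over $\J\cap\T$, possibly repeated, whose product lies in $\J$. They are stable by Lemma \ref{basic}(2). By \eqref{circ} we have $\PP_1^\circ\cdots\PP_r^\circ\subset\U\PP_1\cdots\PP_r\subset\J$. So $\PP_i^\circ\subset\J$ for some $i$. Then $\PP_i^{n+1}\subset\J\cap\T\subset\PP_i$, which proves the first assertion.

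Assume $\PP_i=\PP$. The ideal $\J'=(\J_\dag)^\dag$ contains $\J$ and annihilates
$$\tQ/\J\tQ=\big(\U/(\J+\U\PP)\big)\otimes_{\T/\PP}F.$$
It is finitely generated as a left ideal. By the Ore condition there is $c\in\T$, regular modulo $\PP$, with $\J'c\subset\J+\U\PP$. Thus
$$I=\{t\in\T\mid\J't\subset\J+\U\PP\}$$
is a stable ideal of $\T$ not contained in $\PP$. The ideal $\J''=\J'I^\circ$ of $\U$ lies in $\J'I\subset\J+\U\PP$. By induction $(\J'')^j\subset\J+\U\PP^j$ for all $j$. So $(\J'')^{n+1}\subset\J$, and $\J''\subset\J$. But $I^\circ\not\subset\J$, because $I^{n+1}\not\subset\PP$. Therefore $\J'\subset\J$.
\end{proof}

Now fix a stable graded prime $\I$ of $\tW$, and put
$$\J=\I^\dag,\quad D=\Frac(\tW/\I),\quad Z=\ZZ(\tW/\I)^{\g_\ev},\quad Y=\tQ\otimes_{\tW}D .$$
Then $Z$ is a field, and $\Ann_\U Y=\J$. For $y\in\g_\ev$ let $\partial_y$ be the diagonal action of $y$ on $Y$, and put $\rho_y=y-\partial_y$, where $y$ acts through $\U$. The operator $\rho_y$ commutes with $\U$, and it sends $u\otimes1\otimes1$ to $uy\otimes1\otimes1$. By the \emph{right operators} on $Y$ we mean the $\rho_y$ and the right multiplications by $F$ and by $D$. Since $\U=\bigoplus_S x_S\R$, the vectors $e_S=x_S\otimes1\otimes1$ generate $Y$ under the right operators.

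Let $\A\subset\mathrm{End}_\K(Y)$ be the superalgebra generated by $\U/\J$ and by the right multiplications by $Z$. It commutes with the right operators, and $Z$ is central in it.

\begin{prop}\label{key}
In this notation the following hold.
\begin{itemize}
\item[(1)] $\I^{2^n}\subset\J_\dag\subset\I$.
\item[(2)] For every $z\in Z$ there are $u_0,\dots,u_{2^n}\in\U/\J$, not all zero, such that $\sum_ju_jz^j=0$ in $\A$.
\end{itemize}
\end{prop}

\begin{proof}
List the subsets of $\{1,\dots,n\}$ as $S_1,\dots,S_{2^n}$, in order of nondecreasing size. Let $X\subset\A$ be a $(\U,\T)$-sub-bimodule, and let $X_j$ consist of the $a\in X$ that kill $e_{S_1},\dots,e_{S_j}$. Then $X_0=X$ and $X_{2^n}=0$. By \eqref{triangular}, each $X_j$ is a $(\U,\T)$-sub-bimodule, and $a\mapsto a(e_{S_j})$ embeds $X_{j-1}/X_j$ in $Y$ or in its parity shift.

If $X'\subset Y$ is a $(\U,\T)$-sub-bimodule, then $X'\PP=0$ and $X'\otimes_\T F\cong X'F\subset Y$, because $F$ is a localization of $\T/\PP$. The functor $\bullet\otimes_\T F$ is right exact. Hence $X\otimes_\T F$ has a filtration of length $2^n$ whose factors are subquotients of $Y$, up to parity.

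Suppose that $X\cong(\U/\J)^{\oplus m}$. Then $X\otimes_\T F\cong\tQ\otimes_{\tW}(\tW/\J_\dag)^{\oplus m}$. By Proposition \ref{skryabin}, the module $(\tW/\J_\dag)^{\oplus m}$ has a filtration of length $2^n$ whose factors are subquotients of $D$, up to parity.

Take $X=\U/\J$. Since $\I$ kills $D$, we get $\I^{2^n}\subset\J_\dag$. The other inclusion in (1) follows from \eqref{galois}.

If (2) fails, take $X=\bigoplus_{j=0}^{2^n}(\U/\J)z^j$, so that $m=2^n+1$. The quotient $(\tW/\I)^{\oplus m}$ inherits a filtration as above. Apply the exact functor $D\otimes_{\tW/\I}\bullet$ and compare the lengths of the resulting ungraded $D$-modules. We get $m\leq2^n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmR}}\label{sec2.4}

Part (1) is contained in Lemma \ref{over}.

(2) Let $\I$ be a stable graded prime of $\tW$. Then $\I^\dag$ is graded prime by \eqref{galois}. It contains $\PP^{n+1}$ by \eqref{circ}. Also $\I^\dag\cap\T\subset\PP$, because $\tQ/\tQ\I$ contains a copy of $F$. So $\I^\dag$ lies over $\PP$. Proposition \ref{key}(1) gives $\sqrt{(\I^\dag)_\dag}=\I$.

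Conversely, let $\J$ be a graded prime over $\PP$. By Lemma \ref{over} we have $(\J_\dag)^\dag=\J$, so $\J_\dag$ is proper. Choose minimal graded primes $\I_1,\dots,\I_r$ over $\J_\dag$ whose product lies in $\J_\dag$. They are stable. By \eqref{galois} each $\I_j^\dag$ contains $\J$, and $\I_1^\dag\cdots\I_r^\dag\subset(\J_\dag)^\dag=\J$. Hence $\J=\I_j^\dag$ for some $j$.

(3) We use the notation of Proposition \ref{key}. By Lemma \ref{basic}(4) we must show that $\ZZ(\U/\J)=\K$ if and only if $Z=\K$.

Let $w\in\ZZ(\U/\J)$, and let $\J'\supsetneq\J$ be the preimage in $\U$ of the ideal $\{u\in\U/\J\mid wu\in\U/\J\}$. By \eqref{galois} we have $\J'_\dag\not\subset\I$, so $\J'_\dag$ contains an element invertible in $D$. Then \eqref{action} gives $\J'Y=Y$. The vectors killed by $\J'$ form a sub-bimodule $\tQ\otimes_{\tW}N$ with $N\subset D$ and $\J'_\dag N=0$, so there are none except $0$. Define
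$$\hat w\Big(\sum_iu_iy_i\Big)=\sum_i(wu_i)y_i\qquad(u_i\in\J',\ y_i\in Y).$$
This is well defined: if $\sum u_iy_i=0$, then every $u\in\J'$ kills the right side, as $u(wu_i)=(wu)u_i$. The operator $\hat w$ is even and commutes with $\U$ and with the right operators. So it preserves $Y^{\mf k}=D$, and its restriction to $D$ commutes with the left action of $\tW$, the right action of $D$, and all $\partial_y$. This restriction is therefore multiplication by an element of $Z$. It determines $\hat w$, and $\hat w$ determines $w$. We obtain a $\K$-linear embedding $\ZZ(\U/\J)\to Z$. Hence $Z=\K$ implies $\ZZ(\U/\J)=\K$.

Assume now that $\ZZ(\U/\J)=\K$, and let $z\in Z$. By Proposition \ref{key}(2), the homomorphism $(\U/\J)[s]\to\A$, $s\mapsto z$, has a nonzero kernel. Let $m$ be the least degree of a nonzero element of the kernel. The coefficients of $s^m$ in its elements of degree at most $m$ form a nonzero ideal $J$ of $\U/\J$. For $u\in J$ the kernel contains a unique element $us^m+\sum_{j<m}f_j(u)s^j$. Each $f_j:J\to\U/\J$ is an even bimodule map, hence a scalar by Lemma \ref{basic}(3). So $J\,p(z)=0$ in $\A$ for a monic $p\in\K[s]$. Since $Z$ is a field and $J\neq0$, we get $p(z)=0$. Thus $z\in\K$. \hfill$\Box$

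\section{Splitting off the Clifford algebra}\label{sec3}

\subsection{Elementary subalgebras}\label{sec3.1}

Call a subalgebra $\mf p\subset\g$ \emph{elementary} if
$$\mf p_\ev=\g_\ev\qquad\text{and}\qquad[[\g_\od,\g_\od],\g_\od]\subset\mf p_\od .$$
In this case $\mf k=[\g_\od,\g_\od]\oplus\mf p_\od$ is an ideal of both $\g$ and $\mf p$. We have $\R=U(\mf p)$ and $[\mf l_\od,\mf l_\od]=0$.

Fix a stable graded prime $\PP$ of $\T$. Besides $\tQ$ and $\tW$ we have their analogs for $\mf p$:
$$Q_0=\R\otimes_\T F\subset\tQ,\qquad\W_0=\tW(\mf p,\mf k,\PP)=Q_0^{\mf k}\subset\tW .$$
The description of $\mf L$ before \eqref{bracket} shows that $\mf L\cap Q_0=\mf L_\ev$. So $\W_0=U_C'(\mf L_\ev)$ by Proposition \ref{skryabin}, and this algebra is purely even.

By \eqref{bracket} we have $[\mf L_\od,\mf L_\od]\subset C$. Thus the bracket is a symmetric $C$-bilinear form on $\mf L_\od$. Let $V^\circ$ be its radical, let $V=\mf L_\od/V^\circ$, and let $\Cl(V)$ be the Clifford algebra over $C$ with relations $vv'+v'v=[v,v']$.

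\begin{prop}\label{clifford}
The ideal $\mathcal N=\tW V^\circ$ is stable and nilpotent. There is a canonical $\g_\ev$-equivariant isomorphism of $C$-superalgebras
$$\Cl(V)\otimes_C\W_0\longrightarrow\tW/\mathcal N .$$
\end{prop}

\begin{proof}
The form is invariant under $\mf L_\ev$ by the Jacobi identity, and it is compatible with the derivations from $\g_\ev$. So $V^\circ$ is a $\g_\ev$-stable ideal of $\mf L$, and $\tW V^\circ=V^\circ\tW$. The elements of $V^\circ$ anticommute, so $\mathcal N$ is nilpotent. Moreover $\tW/\mathcal N=U'_C(\mf L_\ev\oplus V)$, and $V$ generates a copy of $\Cl(V)$ in it.

The span of the elements $vv'-v'v$ in $\Cl(V)$ is a Lie algebra, which the adjoint action on $V$ identifies with $\mf{so}(V)$. Hence for $a\in\mf L_\ev$ there is a unique $\omega(a)$ in this span with $[\omega(a),v]=[a,v]$ for all $v\in V$. By uniqueness, $\omega$ is a $\g_\ev$-equivariant homomorphism of Lie algebras over $C$, and $\omega(1)=0$.

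The element $a-\omega(a)$ commutes with $\Cl(V)$. Since $[a,\omega(b)]=[\omega(a),\omega(b)]$, we get
$$[a-\omega(a),\,b-\omega(b)]=[a,b]-\omega([a,b]).$$
So $v\otimes1\mapsto v$ and $1\otimes a\mapsto a-\omega(a)$ define an equivariant homomorphism $\Cl(V)\otimes_C\W_0\to\tW/\mathcal N$. Its inverse is given by $v\mapsto v\otimes1$ and $a\mapsto\omega(a)\otimes1+1\otimes a$.
\end{proof}

\begin{prop}\label{step}
Let $\mf p\subset\g$ be elementary. There is a canonical bijection
$$\Phi_{\mf p}:\gr.\Spec(U(\mf p))\longrightarrow\gr.\Spec(\U)$$
that restricts to a bijection between the graded primitive ideals.
\end{prop}

\begin{proof}
By Theorem \ref{thmR}(1), both sets are partitioned according to the stable graded primes $\PP$ of $\T$. Fix $\PP$.

The superalgebra $\Cl(V)$ is graded simple, and the even part of its center is $C$. Therefore the ideals of $\Cl(V)\otimes_C\W_0$ are exactly the $\Cl(V)\otimes_C\I_0$, where $\I_0$ is an ideal of $\W_0$. This correspondence respects products and stability. Let $\I$ be the preimage of $\Cl(V)\otimes_C\I_0$ in $\tW$. Since $\mathcal N$ is nilpotent, $\I_0\mapsto\I$ is a bijection from the stable primes of $\W_0$ onto the stable graded primes of $\tW$. Using Theorem \ref{thmR}(2) for $\mf p$ and for $\g$, we define
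$$\Phi_{\mf p}(\I_0^\dag)=\I^\dag,\qquad\text{where }\I_0^\dag=\Ann_\R(Q_0/Q_0\I_0).$$
This is a bijection. Furthermore $\Frac(\tW/\I)=\Cl(V)\otimes_C\Frac(\W_0/\I_0)$. So $\ZZ(\tW/\I)=\ZZ(\W_0/\I_0)$, compatibly with the action of $\g_\ev$. The assertion about primitive ideals now follows from Theorem \ref{thmR}(3).
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

We need one more observation.

\begin{lemma}\label{hyperplane}
Let $H\subset\g_\od$ be a hyperplane preserved by $[\g_\od,\g_\od]$. Then $[\g_\od,\g_\od]$ acts trivially on $\g_\od/H$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the character by which it acts. For $x\in\g_\od\setminus H$, the identity $[[x,x],x]=0$ gives $\lambda([x,x])=0$. Such $x$ are Zariski dense in $\g_\od$, so $\lambda=0$ by polarization.
\end{proof}

For every $j$ the subalgebra $\g^{[j+1]}\subset\g^{[j]}$ is elementary. We define $\Phi$ as the composition of the bijections given by Proposition \ref{step}.

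Suppose that $[\g_\od,\g_\od]$ is solvable and $\g_\od^{[j]}\neq0$. By Lie's theorem, $[\g_\od^{[j]},\g_\od^{[j]}]$ preserves a hyperplane $H\subset\g_\od^{[j]}$. Lemma \ref{hyperplane}, applied to $\g^{[j]}$, gives $\g_\od^{[j+1]}\subset H$. Hence $\g^{[\infty]}=\g_\ev$. \hfill$\Box$

\medskip

For an arbitrary Lie superalgebra we obtain a reduction to its semisimple quotient.

\begin{corollary}
Let $\mf r$ be the solvable radical of $\g$. The graded primes of $\U$ are in bijection with the pairs $(\PP_0,\I)$, where $\PP_0$ is a stable prime of $U(\mf r_\ev)$ and $\I$ is a stable graded prime of $\tW(\g,\mf r,\Phi(\PP_0))$. The latter algebra is $U'_C(\mf L)$ for a central extension $\mf L$ of a subalgebra of $(\g/\mf r)\otimes C$.
\end{corollary}

\begin{proof}
An ideal of $U(\mf r)$ or $U(\mf r_\ev)$ is stable if and only if it is preserved by the smallest algebraic subgroup of $\mathrm{Aut}(\mf r)$ whose Lie algebra contains $\ad(\g_\ev)$. The bijection $\Phi$ for $\mf r$ commutes with this group, so it matches the stable primes. Now apply Theorem \ref{thmR} and Proposition \ref{skryabin} with $\mf k=\mf r$.
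\end{proof}

\section{The Dixmier map}\label{sec4}

From now on $\g$ is solvable, and we use the notation of \S\ref{sec1.2}. Orthogonal complements are taken with respect to $B_\chi$. If $\mf q\subset\mf s\subset\g$ are subalgebras and $\mf q$ is a polarization of $\g$, then
\begin{equation}\label{stages}
M_\g(\chi,\mf q)=\U\otimes_{U(\mf s)}\big(M_{\mf s}(\chi,\mf q)\otimes\K_{\theta_{\g/\mf s}}\big).
\end{equation}
The annihilator of $\U\otimes_{U(\mf s)}N$ is the largest ideal contained in $\U\,\Ann(N)$, since $\U$ is free over $U(\mf s)$. Hence the annihilator of $M_\g(\chi,\mf q)$ depends only on $\mf s$ and on the annihilator of $M_{\mf s}(\chi,\mf q)$.

\subsection{Polarizations}\label{sec4.1}

\begin{lemma}\label{change}
Let $\mf q$ be a polarization at $\chi$ and $\mf a$ an abelian ideal of $\g$. Then $\mf q'=(\mf q\cap\mf a^\perp)+\mf a$ is a polarization, and $M_\g(\chi,\mf q)$ and $M_\g(\chi,\mf q')$ have the same annihilator.
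\end{lemma}

\begin{proof}
Put $\mf s=\mf q+\mf a$, $\mf b=\mf q\cap\mf a^\perp$ and $E=\mf a/(\mf a\cap\mf q)=\mf s/\mf q$. By the maximality of $\mf q$, a homogeneous element of $\mf a$ orthogonal to $\mf q$ lies in $\mf q$. So $B_\chi$ gives a perfect $\mf b$-invariant pairing between $\mf s/\mf q'=\mf q/\mf b$ and $E$. The isotropic subalgebra $\mf q'$ thus has the same graded dimension as $\mf q$, and it is a polarization. By \eqref{stages} we may assume that $\g=\mf s$. Put $\theta=\theta_{\g/\mf q}$. The pairing shows that $\theta_{\g/\mf q'}=-\theta$ on $\mf b$. Also $\theta_{\g/\mf q'}=0$ on $\mf a$, and $\theta=0$ on $\mf a\cap\mf q$.

Choose homogeneous $a_i\in\mf a$ lifting a basis of $E$, and put $t_i=a_i-\chi(a_i)$. Then $M_\g(\chi,\mf q)$ is the polynomial superalgebra in the $t_i$, on which $\mf a$ acts by multiplication. An element $y\in\mf q$ acts by
\begin{equation}\label{field}
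\sum_i\chi([y,a_i])\,\partial_i+\xi_y+\chi(y)+\theta(y),
\end{equation}
where $\partial_i=\partial/\partial t_i$ and $\xi_y$ is the linear vector field given by the action of $y$ on $E$. So $\U$ acts through a homomorphism $\phi:\U\to\mathcal D$, where $\mathcal D$ is the Weyl--Clifford superalgebra generated by the $t_i$ and $\partial_i$.

Consider $\Delta=\mathcal D/\sum_i\mathcal Dt_i=\K[\partial]\,\delta$, where $\delta$ is the image of $1$. The ideal $\mf a$ acts on $\delta$ by $\chi$. We have $\xi_y\delta=-\mathrm{str}_E(y)\,\delta=-2\theta(y)\delta$, so $\mf b$ acts on $\delta$ by $\chi-\theta$. We obtain a homomorphism $M_\g(\chi,\mf q')\to\Delta$ sending the generator to $\delta$.

Choose homogeneous $y_i\in\mf q$ with $\chi([y_i,a_j])=\delta_{ij}$. They lift a basis of $\g/\mf q'$. By \eqref{field}, $y_i$ acts on $\Delta$ as $\partial_i$ plus an operator that does not raise the degree. So our homomorphism is bijective by the PBW theorem. Since $\mathcal D$ is graded simple, both modules have annihilator $\ker\phi$.
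\end{proof}

\begin{lemma}\label{selfdual}
Let $H$ be a finite dimensional simple $\g$-module with a nondegenerate even invariant bilinear form. Then $\g$ acts trivially on $H$.
\end{lemma}

\begin{proof}
We may assume that $H$ is faithful. If $\g\neq0$, it has a nonzero abelian ideal $\mf a$. For $a\in\mf a_\ev$ we have $(\ad\,a)^2=0$, so the generalized eigenspaces of $a$ in $H$ are submodules. Thus $a$ has a single eigenvalue, and this is $0$ because $a$ is skew for the form. The odd elements of $\mf a$ have square zero. As the elements of $\mf a$ supercommute, $H^{\mf a}$ is a nonzero submodule. Hence $\mf a$ acts by zero, a contradiction.
\end{proof}

\begin{prop}\label{polar}
Parts $(1)$ and $(2)$ of Theorem \ref{thmB} hold.
\end{prop}

\begin{proof}
We use induction on $\dim\g$, the case $\g=0$ being trivial.

\emph{Case 1: $\ker\chi$ contains a nonzero ideal.} This ideal lies in the radical of $B_\chi$, hence in every polarization. We pass to the quotient by it.

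\emph{Case 2: there is an abelian ideal $\mf a$ with $\mf s=\mf a^\perp\neq\g$.} Then $\mf s$ is a subalgebra containing $\mf a$. The polarizations of $\mf s$ are exactly the polarizations of $\g$ that contain $\mf a$. Part (2) follows from Lemma \ref{change}, \eqref{stages} and the induction hypothesis.

For (1), choose $\mf q$ such that $N=M_{\mf s}(\chi,\mf q)\otimes\K_{\theta_{\g/\mf s}}$ is simple. The ideal $\mf a$ acts nilpotently on $\g$, so it acts on the generator of $N$ by $\chi$. Since $\chi([\mf s,\mf a])=0$, it acts by $\chi$ on all of $N$. Choose homogeneous $z_j$ lifting a basis of $\g/\mf s$, and homogeneous $a_i\in\mf a$ with $\chi([a_i,z_j])=\delta_{ij}$. Filter $\U\otimes_{U(\mf s)}N$ by the degree in the $z_j$. Then $a_i-\chi(a_i)$ lowers the degree, and it induces $\partial/\partial z_i$ on $S(\g/\mf s)\otimes N$. So every nonzero submodule meets $1\otimes N$. By \eqref{stages}, $M_\g(\chi,\mf q)$ is simple.

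\emph{Case 3: neither case occurs.} For an abelian ideal $\mf a$, the ideal $[\g,\mf a]$ lies in $\ker\chi$, so it is zero. Thus all abelian ideals are central. The center $\mf z$ is nonzero and meets $\ker\chi$ trivially. So $\mf z=\K z$ with $z$ even and $\chi(z)=1$.

Let $H=\mf h/\mf z$ be a minimal nonzero ideal of $\g/\mf z$, if there is one. It is abelian, so $[\mf h,\mf h]\subset\mf z$ and $B_\chi$ induces an invariant form on the simple $\g$-module $H$. The form is nonzero, because $\mf h$ is not central and hence not abelian. By Lemma \ref{selfdual}, $H$ is a trivial module of dimension one. It is odd, as $B_\chi$ is skew on $\g_\ev$. Hence $\mf h=\K z\oplus\K x$, with $x$ odd, $[x,x]=z$ and $[\g,x]\subset\mf z$.

The centralizer $x^\perp$ of $x$ contains $[\g,\g]$. So it is an ideal, and $\g=\K x\oplus x^\perp$. If $x^\perp\neq\mf z$, the same argument gives an odd $x'\in x^\perp$ with $[x',x']=z$ and $[\g,x']\subset\mf z$. Then $z$ and $x+\sqrt{-1}\,x'$ span an abelian ideal that is not central, which is impossible.

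Therefore $\g=\K z$ or $\g=\K z\oplus\K x$. The only polarization is $\K z$. The module $M_\g(\chi,\K z)$ is one-dimensional, or it is the regular module of the Clifford algebra on $x$. It is a simple supermodule in both cases.
\end{proof}

\subsection{Restriction of primitive ideals to $\U_0$}

Let $I$ be an ideal in the enveloping algebra of a Lie superalgebra, and let $\mu$ be a character of that superalgebra. We write $I[\mu]$ for the image of $I$ under the automorphism $y\mapsto y-\mu(y)$. If $I=\Ann(N)$, then $I[\mu]=\Ann(N\otimes\K_\mu)$. Let $\mf X$ be the space of characters of $\g_\ev$.

We say that an ideal $\J\subset\U$ is \emph{centered at} $I\in\Prim(\U_0)$ if there is a finite nonempty set $\Lambda\subset\mf X$ such that
$$\Lambda=-\Lambda\qquad\text{and}\qquad\sqrt{\J\cap\U_0}=\bigcap_{\mu\in\Lambda}I[\mu].$$

\begin{lemma}\label{unique}
An ideal $\J$ is centered at no more than one $I\in\Prim(\U_0)$.
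\end{lemma}

\begin{proof}
If $I\subset I[\nu]$, then $I\subset I[\nu]\subset I[2\nu]\subset\cdots$, so $I=I[\nu]$ because $\U_0$ is noetherian. Hence there are no proper inclusions among the $I[\mu]$, and $\{I[\mu]\mid\mu\in\Lambda\}$ is the set of minimal primes over $\J\cap\U_0$.

The stabilizer of $I$ in $\mf X$ is a Zariski closed subgroup, hence a linear subspace. So the $\mf X$-orbit of $I$ is an affine space. The minimal primes over $\J\cap\U_0$ form a finite subset of it that is symmetric about $I$. Thus $I$ is their barycenter, which depends only on $\J$.
\end{proof}

Let $I_0(\chi)$ be the ideal $I(\chi)$ for the Lie algebra $\g_\ev$. Dixmier's theorem states that $\chi\mapsto I_0(\chi)$ induces a bijection
\begin{equation}\label{dixmier}
\g_\ev^*/\mathcal G\longrightarrow\Prim(\U_0);
\end{equation}
see \cite[6.1.4, 6.1.7, 6.5.12]{Di}. Clearly $I_0(\chi+\mu)=I_0(\chi)[\mu]$ for $\mu\in\mf X$.

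\begin{lemma}\label{center}
The ideal $I(\chi)$ is centered at $I_0(\chi)$.
\end{lemma}

\begin{proof}
Let $\mf q$ be a polarization at $\chi$. Then $\mf q_\ev$ is a polarization of $\g_\ev$ at $\chi+\mu$ for all $\mu\in\mf X$. Filter $M_\g(\chi,\mf q)$ by the number of odd factors. By the PBW theorem, the associated graded $\U_0$-module is
$$\U_0\otimes_{U(\mf q_\ev)}\Big({\bigwedge}(\g_\od/\mf q_\od)\otimes\K_{\chi+\theta_{\g/\mf q}}\Big).$$
By Lie's theorem for $\g_\ev$ acting on $\g_\od$, the composition factors of the $\mf q_\ev$-module $\g_\od/\mf q_\od$ are the restrictions of certain $\nu_1,\dots,\nu_s\in\mf X$. On $\mf q_\ev$ we have $\theta_{\g/\mf q}=\theta_{\g_\ev/\mf q_\ev}-\frac12\sum_i\nu_i$. Hence $M_\g(\chi,\mf q)$ has a finite $\U_0$-filtration with factors $M_{\g_\ev}(\chi+\mu,\mf q_\ev)$, where $\mu$ runs over the sums $\frac12\sum_i\pm\nu_i$. The set of these sums is symmetric.
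\end{proof}

\begin{prop}\label{psi}
There is a bijection $\Psi:\Prim(\U_0)\to\gr.\Prim(\U)$ such that $\Psi(I)$ is centered at $I$ for every $I$.
\end{prop}

\begin{proof}
We use induction on $\dim\g_\od$, the case $\g_\od=0$ being trivial. By Lie's theorem there is a subalgebra $\mf p\supset\g_\ev$ of codimension one. Let $\lambda$ be the character of $\g_\ev$ on $\g/\mf p$. By Lemma \ref{hyperplane}, $\lambda$ vanishes on $[\g_\od,\g_\od]$. So $\mf p$ is elementary, and $\lambda$ is a character of $\g$ vanishing on $\mf k$.

We use the notation of \S\ref{sec3.1}. Let $\J_0=\I_0^\dag$ be a graded primitive ideal of $\R=U(\mf p)$ over $\PP$, and let $\J=\Phi_{\mf p}(\J_0)=\I^\dag$. Put $X=Q_0/Q_0\I_0$, so that $\Ann_\R X=\J_0$. Here $\dim_C\mf L_\od\leq1$, so $\omega=0$. There are two cases, and which one occurs depends only on $\PP$.

\emph{Case (a): $V^\circ\neq0$.} Then $\tW/\I=\W_0/\I_0$ and $L_\od=\mf l_\od\otimes C$. So the same elements $z_i$ can be used in \eqref{free} for $\mf p$ and for $\g$. It follows that the natural map $X\to\tQ/\tQ\I$ is bijective. Therefore $\J\cap\R=\J_0$.

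\emph{Case (b): $V^\circ=0$.} Then $\I=\tW\I_0$. Since $\tQ=\U\otimes_\R Q_0$, we get $\tQ/\tQ\I=\U\otimes_\R X$. This $\R$-module contains $X$, with quotient $(\g/\mf p)\otimes X$. Therefore $\sqrt{\J\cap\R}=\J_0\cap\J_0[\lambda]$.

Define
$$\Psi_{\mf p}(\J_0)=\begin{cases}\Phi_{\mf p}(\J_0)&\text{in case (a),}\\ \Phi_{\mf p}(\J_0[-\lambda/2])&\text{in case (b).}\end{cases}$$
As $\lambda$ vanishes on $\mf k$, the shift by $-\lambda/2$ permutes the graded primitive ideals of $\R$ over any given $\PP$. So $\Psi_{\mf p}$ is a bijection $\gr.\Prim(\R)\to\gr.\Prim(\U)$, by Proposition \ref{step}. The radical of $\Psi_{\mf p}(\J_0)\cap\R$ is $\J_0$ in case (a), and $\J_0[-\lambda/2]\cap\J_0[\lambda/2]$ in case (b).

Consequently, if $\J_0$ is centered at $I$ with the set $\Lambda$, then $\Psi_{\mf p}(\J_0)$ is centered at $I$ with the set $\Lambda$ or $\Lambda+\{\pm\lambda/2\}$. We compose $\Psi_{\mf p}$ with the bijection for $\mf p$ given by the induction hypothesis.
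\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Parts (1) and (2) are Proposition \ref{polar}. They show that $I(\chi)$ is graded primitive. By Proposition \ref{psi} we have $I(\chi)=\Psi(I)$ for some $I\in\Prim(\U_0)$, and $I(\chi)$ is centered at $I$. Lemmas \ref{unique} and \ref{center} give $I=I_0(\chi)$. Thus
$$I(\chi)=\Psi(I_0(\chi))\qquad\text{for all }\chi\in\g_\ev^*.$$
Part (3) follows, since $\Psi$ and \eqref{dixmier} are bijections. \hfill$\Box$

\begin{remark}\label{noncont}
Mathieu's theorem \cite{Ma} does not extend to Lie superalgebras. Let $\g=\mf{gl}(1|1)$, with basis $h,z,x_+,x_-$, where $z$ is central, $[h,x_\pm]=\pm x_\pm$ and $[x_+,x_-]=z$. Define $\chi_c$ by $\chi_c(h)=0$ and $\chi_c(z)=c$. For $c\neq0$ the subalgebra $\g_\ev+\K x_+$ is a polarization, and $h$ acts on the induced module with eigenvalues $\pm\frac12$. So $h^2-\frac14\in I(\chi_c)$ for all $c\neq0$. But $I(\chi_0)$ is the augmentation ideal, which does not contain $h^2-\frac14$. Hence $\chi\mapsto I(\chi)$ is not continuous for the Jacobson topology.
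\end{remark}

\end{document}
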